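\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tridiagonal operators and Pad\'e approximants]
{The resolvent set of tridiagonal operators and the exceptional indices of their Pad\'e approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tridiagonal operators, resolvents, Pad\'e approximation, convergence in capacity}
\subjclass[2020]{47A10, 47B36, 41A21}

\begin{abstract}
We characterize the resolvent set of an arbitrary, possibly unbounded, nonsymmetric tridiagonal operator by a condition which also gives the norm of the resolvent within a factor $4$. For bounded operators we prove that the Pad\'e approximants converge geometrically in capacity on the entire resolvent set, once $(\log N)^{1+o(1)}$ of the first $N$ indices are discarded. An example shows that about $\log N$ indices may have to be discarded. The same construction gives a bounded complex Jacobi matrix with an open disc of eigenvalues.
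\end{abstract}

\maketitle

\section{Introduction}

Consider the infinite matrix
\[
A=\begin{pmatrix}
\beta_0&\gamma_0&0&\cdots\\
\alpha_1&\beta_1&\gamma_1&\\
0&\alpha_2&\beta_2&\ddots\\
\vdots&&\ddots&\ddots
\end{pmatrix}
\]
with complex entries and $\alpha_{n+1}\gamma_n\ne0$. It acts on finite combinations of the standard basis $\{e_n\}_0^\infty$ of $\ell^2$, and we write $A$ also for the closure of this operator. When $\alpha_{n+1}=\gamma_n$ for all $n$, one calls $A$ a complex Jacobi matrix.

For selfadjoint $A$ the spectral theorem ties the spectrum to orthogonal polynomials. In general their place is taken by the convergents of a continued fraction. Let $\Omega(A)$ be the resolvent set, $R(\lambda)=(\lambda I-A)^{-1}$ and $\phi(\lambda)=(R(\lambda)e_0,e_0)$. Choose $a_n$ with $a_n^2=\alpha_{n+1}\gamma_n$. The fraction
\[
\frac{1|}{|\lambda-\beta_0}-\frac{a_0^2|}{|\lambda-\beta_1}-\frac{a_1^2|}{|\lambda-\beta_2}-\cdots
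\]
has convergents $\pi_n=P_n/Q_n$, where $P_n$ and $Q_n$ solve
\begin{equation}\label{rec}
y_{n+1}=(\lambda-\beta_n)y_n-a_{n-1}^2y_{n-1},\qquad n\ge1,
\end{equation}
with $Q_0=1$, $Q_1=\lambda-\beta_0$, $P_0=0$, $P_1=1$. For bounded $A$ they are the diagonal Pad\'e approximants of $\phi$ at infinity.

Aptekarev, Kaliaguine and Van Assche \cite[Theorem 1]{AKV} described $\Omega(A)$, for bounded $A$, by the exponential decay of a Green matrix built from $P_n$ and $Q_n$. They deduced \cite[Theorem 2]{AKV} that at each $\lambda\in\Omega(A)$ a subsequence of $\pi_n(\lambda)$, depending on $\lambda$, converges geometrically. The criterion was simplified in \cite{BK} and extended to band matrices and pencils in \cite{BO,BDZ}. For bounded complex Jacobi matrices Beckermann \cite{B00} expressed it through the $Q_n$ alone, and his survey \cite{B01} also treats unbounded complex Jacobi matrices. As to convergence, it is known that near each point of $\Omega(A)$ one may keep one of any two consecutive approximants (see \cite{B01,BDZ}). The whole sequence converges in capacity in the \emph{unbounded component} of $\Omega(A)$ \cite{B99}.

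We improve both theorems of \cite{AKV}. Theorem 1 is a criterion for $\Omega(A)$ which assumes neither boundedness nor symmetry, involves one index instead of two, and determines $\|R(\lambda)\|$ within the sharp factor $4$. Theorems 2 and 3 settle the problem of convergence in capacity on all of $\Omega(A)$, which to our knowledge was open in the bounded components. Write $\capa$ for logarithmic capacity, and for compact $K\subset\Omega(A)$ put
\[
X_n(K,\theta)=\{\lambda\in K:\ |\phi(\lambda)-\pi_n(\lambda)|\ge\theta^n\},
\]
the poles of $\pi_n$ in $K$ being included.

\begin{thmtwo}
Let $A$ be bounded, and let $\omega(N)$ increase to infinity arbitrarily slowly.
\begin{enumerate}
\item[(i)] For every compact $K\subset\Omega(A)$ there are $\theta\in(0,1)$ and $C$ such that
\[
\#\{n\in[N,2N):\ \capa X_n(K,\theta)>\delta\}\le C\log(1/\delta)
\]
for all $N\ge1$ and $0<\delta\le1/2$.
\item[(ii)] There is a set $\mathcal E\subset\mathbb N$, with $O(\omega(N)\log N)$ elements up to $N$, such that for every compact $K\subset\Omega(A)$ and some $\theta=\theta(K)<1$ we have $\capa X_n(K,\theta)\to0$ as $n\to\infty$, $n\notin\mathcal E$.
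\item[(iii)] There is a set $\mathcal E'\subset\mathbb N$, with $O(\omega(N)\log N\log\log N)$ elements up to $N$, such that
\[
\limsup_{n\to\infty,\ n\notin\mathcal E'}|\phi(\lambda)-\pi_n(\lambda)|^{1/n}<1
\]
for all $\lambda\in\Omega(A)$ outside a set of Hausdorff dimension zero.
\end{enumerate}
\end{thmtwo}

Theorem 3 gives an operator for which $\mathcal E$ and $\mathcal E'$ must have at least $\log_2N-O(1)$ elements up to $N$. So (ii) is optimal up to the factor $\omega$, and the theorem of \cite{B99} is false in bounded components.

Section 2 contains the criterion, section 3 the proof of Theorem 2, and section 4 the examples. Norms of vectors in $\mathbb C^2$ are Euclidean, and $C$ denotes constants which may change from line to line.

\section{Analysis of the resolvent set}

Fix $\lambda,\kappa\in\mathbb C$ and put (the normalization differs from that of \cite{AKV})
\[
q_n=\frac{Q_n(\lambda)}{a_0\cdots a_{n-1}},\qquad
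r_n=\frac{\kappa Q_n(\lambda)-P_n(\lambda)}{a_0\cdots a_{n-1}},\qquad
h_n=\frac{a_0\cdots a_{n-1}}{\gamma_0\cdots\gamma_{n-1}}.
\]
By \eqref{rec},
\begin{equation}\label{wr}
a_n(q_{n+1}r_n-q_nr_{n+1})=1.
\end{equation}
The formal Green matrix $G$ has entries $G_{mn}=h_m\,q_{\min(m,n)}\,r_{\max(m,n)}/h_n$. The next two propositions are known, and we include their short proofs.

\begin{proposition}\label{green}
We have $G(\lambda I-A)=I$ as matrices. The rows $y$ with $y(\lambda I-A)=0$ are the multiples of $(q_n/h_n)$.
\end{proposition}

\begin{proof}
Conjugation by $\diag(h_n)$ reduces the statement to the case $\alpha_{n+1}=\gamma_n=a_n$, $h_n=1$. With $a_{-1}=0$, the relation $a_{n-1}y_{n-1}+\beta_ny_n+a_ny_{n+1}=\lambda y_n$ holds for $y=q$, $n\ge0$, and determines $q$ up to a factor. It holds for $y=r$, $n\ge1$. So the $m$th row of $G$ satisfies it for $n\ne m$, and its defect at $n=m$ is \eqref{wr}.
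\end{proof}

The second is the discrete form of the weighted Hardy inequality of Chisholm and Everitt \cite{CE} and Muckenhoupt \cite{Mu}. Its use for Green kernels is familiar from Sturm--Liouville theory.

\begin{proposition}\label{hardy}
Let $y_0\neq0$, $s_n=\sum_{j\le n}|y_j|^2$, $s_n'=\sum_{k\ge n}|x_k|^2$, and $s_ns_n'\le M^2$ for all $n$. Then the triangular matrix $(x_ky_j)_{j\le k}$ has norm at most $2M$.
\end{proposition}

\begin{proof}
Since $\sum_{j\le k}|y_j|^2s_j^{-1/2}\le2s_k^{1/2}$, Cauchy's inequality gives
\[
\Big|\sum_{j\le k}y_jf_j\Big|^2\le2s_k^{1/2}\sum_{j\le k}|f_j|^2s_j^{1/2}.
\]
Multiply by $|x_k|^2$, sum over $k$, and use
\[
\sum_{k\ge j}|x_k|^2s_k^{1/2}\le M\sum_{k\ge j,\ x_k\ne0}|x_k|^2(s_k')^{-1/2}\le2M(s_j')^{1/2}\le2M^2s_j^{-1/2}.\qedhere
\]
\end{proof}

\begin{theorem}
Let $A$ be bounded or not. Then $\lambda\in\Omega(A)$ if and only if $\sum|q_n/h_n|^2=\infty$ and, for some $\kappa$,
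\[
M:=\max_\pm\ \sup_{n\ge0}\Big(\sum_{j\le n}|q_jh_j^{\mp1}|^2\ \sum_{k\ge n}|r_kh_k^{\pm1}|^2\Big)^{1/2}<\infty .
\]
In that case $\kappa=\phi(\lambda)$, the matrix of $R(\lambda)$ is $G$, and
\[
M\le\|R(\lambda)\|\le4M.
\]
The constant $4$ is best possible. If $\sum(|\alpha_{n+1}|+|\gamma_n|)^{-1}=\infty$, in particular if $A$ is bounded, then $M<\infty$ alone is sufficient.
\end{theorem}

\begin{proof}
By Proposition \ref{green}, $\lambda I-A$ has dense range exactly when $(q_n/h_n)\notin\ell^2$.

Suppose this holds and $M<\infty$. Proposition \ref{hardy}, applied to the two triangular parts of $(|G_{mn}|)$, gives $\|G\|\le4M$. The identity $G(\lambda I-A)x=x$ extends from finite vectors to the domain of $A$. So $\lambda I-A$ is bounded below, its range is closed and dense, and its inverse is $G$. In particular $\phi(\lambda)=G_{00}=\kappa$.

Conversely, let $\lambda\in\Omega(A)$ and take $\kappa=\phi(\lambda)$. The range is dense. Corresponding rows of $G$ and $R(\lambda)$ differ by a multiple of $(q_n/h_n)$. The rows with index $0$ have the same first entry, so they coincide and $(r_n/h_n)\in\ell^2$. Then all rows of $G$ are in $\ell^2$, which forces $G=R(\lambda)$. The corners $(G_{kj})_{j\le n\le k}$ and $(G_{jk})_{j\le n\le k}$ have rank one, and their norms are the quantities in the definition of $M$. Hence $M\le\|R(\lambda)\|$.

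For the last assertion write \eqref{wr} as
\[
1=\alpha_{n+1}\frac{q_{n+1}}{h_{n+1}}\,h_nr_n-\gamma_n\frac{q_n}{h_n}\,h_{n+1}r_{n+1}.
\]
If $M<\infty$ then $(h_nr_n)\in\ell^2$, so $(q_n/h_n)\in\ell^2$ would imply $\sum(|\alpha_{n+1}|+|\gamma_n|)^{-1}<\infty$.

Finally take $\alpha_{n+1}=\gamma_n=a_n=(n+2)(n+3)$, $\beta_n=-a_n-a_{n-1}$ with $a_{-1}=0$, and $\lambda=0$, $\kappa=1/2$. Then $q_n=1$, $r_n=1/(n+2)$ and $M=1$. Testing $G$ on long sections of the sequence $(n+2)^{-1/2}$ gives $\|G\|\ge4$.
\end{proof}

\begin{remark}
Each product in the definition of $M^2$ is the sum of $|G_{mn}|^2$ over a corner. So the exponential decay required in \cite{AKV} implies $M<\infty$. The last example shows that such decay is not necessary for unbounded $A$.
\end{remark}

\section{Application to the convergence of Pad\'e approximants}

In this section $A$ is bounded, $\lambda\in\Omega(A)$ and $\kappa=\phi(\lambda)$. By the theorem of Demko, Moss and Smith \cite{DMS}, the inverse of a bounded invertible tridiagonal operator has entries at most $C\theta^{|m-n|}$ in modulus, where $C$ and $\theta<1$ depend only on bounds for the norms of the operator and its inverse. Since $(q_nr_m)^2=G_{mn}G_{nm}$ for $n\le m$, we get
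\begin{equation}\label{decay}
|q_nr_m|\le C\theta^{m-n},\qquad n\le m,
\end{equation}
uniformly on each compact subset of $\Omega(A)$. As in \cite{B99}, we work with a normal family made from the solutions of \eqref{rec}. Put
\[
F_n=q_n\cdot(r_n,\ a_nr_{n+1})\in\mathbb C^2 .
\]
These functions are holomorphic and locally uniformly bounded in $\Omega(A)$. From $\phi-\pi_n=r_n/q_n$ and $|r_n|\le C\theta^n$ we obtain
\begin{equation}\label{err}
|\phi-\pi_n|\le C\theta^{2n}/|F_n| .
\end{equation}
The point is that $F_n$ and $F_m$ cannot both be very small on a disc unless $n$ and $m$ are far apart.

\begin{proposition}\label{repel}
Let $\Delta\subset\Omega(A)$ be a closed disc. There is $C>1$ such that for all $n<m$
\[
\max_\Delta\,(|F_n|+|F_m|)\ge C^{-(m-n)} .
\]
\end{proposition}

\begin{proof}
Let $s_n=|(Q_n,Q_{n+1})|$. By \eqref{wr} and Cauchy's inequality,
\[
|F_n|\ge|q_n|/|(q_n,a_nq_{n+1})|=|Q_n|/s_n .
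\]
Iterating \eqref{rec} gives $Q_m=DQ_{n+1}+\widetilde DQ_n$, where $D$ is a monic polynomial of degree $m-n-1$. On $\Delta$ the quantities $|D|$, $|\widetilde D|$ and $s_m/s_n$ are at most $C^{m-n}$. Now $|D|s_n\le|Q_m|+(|D|+|\widetilde D|)|Q_n|$, and therefore
\begin{equation}\label{two}
|D|\le C^{m-n}(|F_n|+|F_m|)\quad\text{on }\Delta .
\end{equation}
Since $D$ is monic, $\max_\Delta|D|\ge(\text{radius of }\Delta)^{m-n-1}$.
\end{proof}

We use three standard facts on compact sets $X$; see \cite{Ra} for the potential theory.
\begin{enumerate}
\item[(a)] If $\capa X>0$, the equilibrium measure $\mu$ satisfies $\int\log|z-w|\,d\mu(w)\ge\log\capa X$ for all $z$.
\item[(b)] The function $1/\log(L/\capa X)$ is subadditive on subsets of a set of diameter less than $L$.
\item[(c)] For $s>0$, the $s$-dimensional Hausdorff content of $X$ is at most $C_s(\capa X)^s$. This follows by estimating the energy of the measure given by Frostman's lemma.
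\end{enumerate}

\begin{proof}[Proof of Theorem 2]
(i) The set $K$ meets finitely many components of $\Omega(A)$, say $p$. Take $L>1$ larger than its diameter. If $\capa X_n>\delta$, then by (b) the part of $X_n$ in one of these components has capacity greater than $L(\delta/L)^p$. So we may assume that $K$ lies in one component.

Choose a smoothly bounded domain $U\supset K$ with compact closure in $\Omega(A)$, and a closed disc $\Delta\subset U$. Increase $L$ beyond the diameter of $U$, and take $\theta$ from \eqref{decay} for $\overline U$. Let $|F_n|\le C_0$ on $\overline U$, and put
\[
u_n=\log(|F_n|/C_0),\qquad t_n=-\max_\Delta u_n .
\]
The $u_n$ are subharmonic and nonpositive, and Proposition \ref{repel} gives
\begin{equation}\label{gap}
\min(t_n,t_m)\le C|m-n|,\qquad m\ne n .
\end{equation}
By \eqref{err} there are $c>0$ and $n_0$ such that $u_n\le-cn$ on $X_n=X_n(K,\theta)$ for $n\ge n_0$.

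Suppose $n\ge n_0$ and $\capa X_n>\delta$. Let $g_U$ be the Green function of $U$, $\mu$ the equilibrium measure of $X_n$, and $v(z)=\int g_U(z,w)\,d\mu(w)$. Since $g_U(z,w)\le\log(L/|z-w|)$, (a) gives $v\le\log(L/\delta)$. The maximum principle in $U\setminus X_n$ then yields
\[
u_n\le-\frac{cn\,v}{\log(L/\delta)}\quad\text{in }U.
\]
On $\Delta$ we have $v\ge\inf_{\Delta\times K}g_U>0$. Hence $t_n\ge n/(C\log(L/\delta))$. By \eqref{gap}, any two such indices in $[N,2N)$ differ by at least $N/(C\log(L/\delta))$. This proves (i).

(ii) Let $K_1\subset K_2\subset\cdots$ be compact subsets of $\Omega(A)$ whose interiors cover it, and let $\theta_i,C_i$ be their constants from (i). Choose $i(k)\to\infty$ and $L_k\to\infty$ so slowly that $L_k\sum_{i\le i(k)}C_i\le\omega(2^k)$ for large $k$. Put $\delta_k=e^{-L_k}$. For these $k$, let $\mathcal E$ contain each $n\in[2^k,2^{k+1})$ such that $\capa X_n(K_i,\theta_i)>\delta_k$ for some $i\le i(k)$. There are at most $\omega(2^k)$ of them, and (ii) follows.

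(iii) Define $\mathcal E'$ in the same way with $\delta_k=k^{-L_k}$. It has at most $\omega(2^k)\log k$ elements in $[2^k,2^{k+1})$. Fix $i$ and $s>0$. Sorting the capacities into the intervals $(2^{-j-1}\delta_k,2^{-j}\delta_k]$ and using (i), we get for large $k$
\[
\sum_{n\in[2^k,2^{k+1})\setminus\mathcal E'}(\capa X_n(K_i,\theta_i))^s
\le C_i\sum_{j\ge0}(2^{-j}\delta_k)^s\log\frac{2^{j+1}}{\delta_k}\le C\delta_k^{s/2}.
\]
This is summable in $k$. By (c), the points lying in $X_n(K_i,\theta_i)$ for infinitely many $n\notin\mathcal E'$ form a set of $s$-dimensional measure zero, for every $s>0$. Take the union over $i$.
\end{proof}

\begin{remark}
The known results can be read off from this proof. For $m=n+1$ we have $D=1$ in \eqref{two}, so at every point of $\Omega(A)$ one of $\pi_n,\pi_{n+1}$ is within $C\theta^{2n}$ of $\phi$. In the unbounded component we may place $\Delta$ far from the origin, where $q_nr_n=G_{nn}$ is close to $1/\lambda$. Then $t_n$ is bounded and no index has to be discarded for convergence in capacity.
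\end{remark}

\section{Examples of divergence and of discs of eigenvalues}

Let $\mathcal S$ be the class of matrix polynomials
\[
S(z)=\begin{pmatrix}wz+b&c\\1/c&0\end{pmatrix},\qquad w,c\ne0 .
\]
They have determinant $-1$, and $\mathcal S$ is closed under transposition. Take a sequence in $\mathcal S$, indexed by $n\ge0$, with $w_n^{\pm1},c_n^{\pm1},b_n$ bounded. Let $T_n$ be the product of its first $n$ terms, later factors standing to the left. We associate with it the complex Jacobi matrix with
\[
\beta_n=-b_n/w_n,\qquad a_n^2=-c_{n+1}/(c_nw_nw_{n+1}).
\]
This matrix is bounded, and $\inf|a_n|>0$. Induction using \eqref{rec} shows that
\begin{equation}\label{dict}
\text{first row of }T_n(z)=w_0\cdots w_{n-1}\big(Q_n(z),\ (c_0/w_0)P_n(z)\big).
\end{equation}
The second row of $T_{n+1}$ is this row divided by $c_n$. Moreover $\prod_{j<n}|w_ja_j|^2=|c_nw_0/(c_0w_n)|$ is bounded above and below, so $|(T_n)_{11}|\asymp|q_n|$.

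We start from a recurrence having two solutions whose ratio behaves like $e^{z\nu(n)}$, where $\nu$ traces a logarithmic spiral. A small perturbation near the index $n$ mixes the two solutions by a small multiple of $e^{z\nu(n)}$. Such exponentials represent every polynomial, and this lets us remove an initial mixture for all $z$ in a disc at once. The idea is suggested by Leont'ev's expansions in series of exponentials \cite{Le}.

Let $\ell$ be an odd integer $\ge3$ or $\infty$, and let $\tau\ge1$, $\eps>0$. In the strip $\Sigma=\{0<\Re t<\ell\}$ put
\[
w(t)=t^{i\tau}(1-t/\ell)^{i\tau},\qquad x(t)=\eps+zw(t).
\]
Then $|w|=1$ for real $t$, and $|x|\le\eta:=\eps+e^{\pi\tau}|z|$ in $\Sigma$. From now on
\[
S_n=\begin{pmatrix}x(n)&1\\1&0\end{pmatrix}\ \ (1\le n<\ell),\qquad
L(g)=\begin{pmatrix}1&0\\g&1\end{pmatrix},\qquad
\mathbf e=\binom10 .
\]
Constants in $O(\cdot)$ are absolute.

\begin{proposition}\label{back}
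For $\eta<1/100$ there are matrices $\Psi_n=H_n\diag(u_n,v_n)$, holomorphic in $z$, such that $\Psi_{n+1}=S_n\Psi_n$, $H_n^{\pm1}=O(1)$, $u_1=v_1=1$, and both $2\log|u_n|$ and $-2\log|v_n|$ are equal to
\begin{equation}\label{phase}
\Re\sum_{1\le j<n}x(j)+O(1+n\eta^2).
\end{equation}
If $\ell=2m-1$, the columns $U_n,V_n$ of $\Psi_n$ satisfy $V_m^TU_m=0$. The second entries of $U_1,V_1$ are $1$. At $z=0$ their first entries are $\mu$ and $-1/\mu$, where $\mu>1$ and $\mu-1/\mu=\eps$.
\end{proposition}

\begin{proof}
For bounded holomorphic $f$ in $\Sigma$ put
\[
\mathcal Lf(t)=\int_{\mathbb R}\frac{f(t+is)}{2\cosh\pi s}\,ds .
\]
Then $|\mathcal Lf|\le\frac12\|f\|_\infty$. The residue theorem for $\zeta\mapsto\pi f(t+\zeta)/\sin\pi\zeta$ in $|\Re\zeta|\le\frac12$ gives
\[
\mathcal Lf(t+\tfrac12)+\mathcal Lf(t-\tfrac12)=f(t)
\]
when $t\pm\frac12\in\Sigma$. This identity continues $\mathcal Lf$ to $\Sigma'=\{-\frac12<\Re t<\ell+\frac12\}$ with the bound $\frac32\|f\|_\infty$, and it then holds for all $t\in\Sigma$.

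Write $y_\pm(t)=y(t\pm\frac12)$ and $\mathcal N(y)=e^{y_+}-e^{-y_-}-y_+-y_-$. On the ball $\|y\|_\infty\le2\eta$ of $H^\infty(\Sigma')$, the map $\mathcal N$ is bounded by $5\eta^2$ and has Lipschitz constant at most $5\eta$. So $y\mapsto\mathcal L(x-\mathcal N(y))$ is a contraction of this ball. Its fixed point is holomorphic in $z$ and satisfies
\[
e^{y_+}-e^{-y_-}=x,\qquad y_++y_-=x+O(\eta^2).
\]
Let $\tilde y$ be the fixed point for $-x$, and set
\[
H_n=\begin{pmatrix}e^{y(n-\frac12)}&-e^{\tilde y(n-\frac12)}\\1&1\end{pmatrix},\quad
u_n=\prod_{j=1}^{n-1}e^{y(j-\frac12)},\quad
v_n=\prod_{j=1}^{n-1}\big(-e^{\tilde y(j-\frac12)}\big).
\]
The two relations above give $\Psi_{n+1}=S_n\Psi_n$ and \eqref{phase}. For finite $\ell$ we have $w(\ell-t)=w(t)$, and uniqueness of the fixed point gives $\tilde y(t)=-y(\ell-t)$. Thus $V_m^TU_m=u_mv_m(1-e^{y(\ell/2)+\tilde y(\ell/2)})=0$. At $z=0$ the fixed points are the constants $\pm\log\mu$.
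\end{proof}

We now fix the parameters. Let $J=10^{10}$, and choose $\tau$ with $e^{4\pi J/\tau}\le1+1/J$. For a small $\rho>0$ and integers $d\ge1$ put
\[
\rho_1=10^7\rho,\qquad N_d=\frac{6|1+i\tau|}{\rho}\,d,\qquad
\nu(t)=\frac{t^{1+i\tau}}{1+i\tau},\qquad E_n=\frac{u_n}{v_n}.
\]
There are absolute positive constants $\rho$, $\eps_0$, $\vartheta\le\frac12$ and $d_*$ such that $\rho_1\le\frac14$, $N_1$ is an integer, and for $\eps\le\eps_0$, $|z|\le4\rho_1$ we have $\eta<1/100$ and
\begin{equation}\label{star}
\big|\log|E_n(z)|-\Re(z\nu(n))\big|\le d/10
\quad\text{if } d\ge d_*,\ \ N_d\le n\le2N_d\le\vartheta\ell .
\end{equation}
Indeed, $\sum_{j<n}w(j)=\nu(n)+O(1+\tau\log n+\tau n^2/\ell)$ for $n\le\ell/2$. As $\tau$ is now fixed and $n=O(d/\rho)$, \eqref{phase} bounds the left side of \eqref{star} by
\[
O\big(\log(d/\rho)\big)+O\big((\rho^2+\eps+\vartheta)\,d/\rho\big).
\]
So we choose first $\rho$, then $\eps_0$ and $\vartheta$, and then $d_*$. Below we assume $\eps\le\eps_0$, and we may increase $d_*$.

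The next step uses the dressing method of Zakharov and Shabat \cite{ZS}, with a deformation of the contour as in \cite{DZ}. Let $\zeta=e^{i\psi}z/\rho_1$, with any real $\psi$. In the $\zeta$-plane let $\Gamma=[-2,2]$, and let $\Gamma_\pm$ be the polygonal path with vertices $-2,\,-2\pm i,\,2\pm i,\,2$.

\begin{proposition}\label{dress}
Let $h$ be entire and $1\le n_-<n_+<\ell$. Suppose $|h/E_n|\le\delta$ on $\Gamma$ for $n_-\le n\le n_+$, and $|h/E_{n_\pm}|\le\delta'\le\delta$ on $\Gamma_\pm$. If $\delta$ is less than an absolute constant, there are $\widetilde S_n\in\mathcal S$ such that $\widetilde S_n-S_n$ is a constant matrix of size $O(\delta)$ and, for $|\zeta|\le\frac14$,
\[
\widetilde S_{n_+-1}\cdots\widetilde S_{n_-}
=(I+O(\delta'))\,\Psi_{n_+}L(h)\Psi_{n_-}^{-1}\,(I+O(\delta')).
\]
\end{proposition}

\begin{proof}
Put $\varrho_n=h/E_n$ and $B_n=H_n\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)H_n^{-1}$. Then $B_n^2=0$, $B_n=O(1)$ for $|\zeta|\le4$, and
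\[
I+\varrho_nB_n=\Psi_nL(h)\Psi_n^{-1}.
\]
The difference quotient of $B_n$ is $O(1)$ in the disc of radius $3$. Hence a Neumann series gives a holomorphic solution $Z_n=O(1)$ in that disc of
\[
Z_n(\zeta)=I+\frac1{2\pi i}\int_\Gamma\varrho_n(s)Z_n(s)\frac{B_n(s)-B_n(\zeta)}{s-\zeta}\,ds .
\]
For $\zeta\notin\Gamma$ define
\[
\Phi_n(\zeta)=I+\frac1{2\pi i}\int_\Gamma\frac{\varrho_n(s)Z_n(s)B_n(s)}{s-\zeta}\,ds .
\]
Since $B_n^2=0$, we have $\Phi_nB_n=Z_nB_n$. By Plemelj's formula the upper and lower boundary values therefore satisfy
\begin{equation}\label{jump}
\Phi_n^+=\Phi_n^-\,\Psi_nL(h)\Psi_n^{-1}.
\end{equation}
It follows that $\det\Phi_n$ has no jump. Its singularities at $\pm2$ are bounded by a power of the logarithm, hence removable, and it tends to $1$ at infinity. So $\det\Phi_n=1$.

By \eqref{jump} and $\Psi_{n+1}=S_n\Psi_n$, the matrix $\widetilde S_n=\Phi_{n+1}S_n\Phi_n^{-1}$ has no jump either, and it is entire for the same reason. At infinity $\Phi_n(z)=I+C_n/z+\cdots$ with $C_n=O(\delta)$. Liouville's theorem gives
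\[
\widetilde S_n=S_n+w(n)\big(C_{n+1}\mathbf e\mathbf e^T-\mathbf e\mathbf e^TC_n\big).
\]
The $(2,2)$ entry is $0$ and the determinant is $-1$, so $\widetilde S_n\in\mathcal S$.

The product of the $\widetilde S_n$ is $\Phi_{n_+}\Psi_{n_+}\Psi_{n_-}^{-1}\Phi_{n_-}^{-1}$. Define $\widehat\Phi_\pm$ like $\Phi_{n_\pm}$, but integrating over $\Gamma_\pm$. These functions are holomorphic and equal to $I+O(\delta')$ for $|\zeta|\le\frac14$. By Cauchy's theorem, $\widehat\Phi_+=\Phi_{n_+}$ in the lower half of this disc and $\widehat\Phi_-=\Phi_{n_-}$ in the upper half. By \eqref{jump}, $\widehat\Phi_-=\Phi_{n_-}\Psi_{n_-}L(h)\Psi_{n_-}^{-1}$ in the lower half. So the product equals $\widehat\Phi_+\Psi_{n_+}L(h)\Psi_{n_-}^{-1}\widehat\Phi_-^{-1}$ there, and hence in the whole disc.
\end{proof}

For $f=\sum f_kz^k$ we write $\|f\|_s=\sum|f_k|s^k$.

\begin{proposition}\label{stage}
Let $d\ge d_*$, $N=N_d$ and $2N\le\vartheta\ell$. Let $g$ be a polynomial of degree less than $2d$ with $\|g\|_{\rho/e}\le e^{-d}$. Then there are $\widetilde S_n\in\mathcal S$ such that $\widetilde S_n-S_n$ is constant and $O(e^{-d/2})$, and
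\[
\Psi_{2N}^{-1}\widetilde S_{2N-1}\cdots\widetilde S_N\Psi_N=L(g)+O(e^{-50d}),\qquad|z|\le2\rho .
\]
\end{proposition}

\begin{proof}
Let $\Lambda=6d/\rho=|\nu(N)|$. We have
\[
g(z)=\frac1{2\pi}\int_0^{2\pi}\hat g(\theta)\exp(\Lambda e^{i\theta}z)\,d\theta,\qquad
\hat g(\theta)=\sum_{k<2d}g^{(k)}(0)\Lambda^{-k}e^{-ik\theta}.
\]
Since $k!\Lambda^{-k}\le(\rho/3)^k$ for $k<2d$, we get $|\hat g|\le e^{-d}$. Cutting the circle into $J$ equal arcs, with midpoints $\theta_j$, splits $g$ as $g_1+\dots+g_J$.

Choose $t_j\in[Ne^{2\pi(2j-1)/\tau},Ne^{4\pi j/\tau}]$ with $\arg\nu(t_j)=\theta_j$. Consecutive numbers in the list $N,t_1,\dots,t_J,2N$ differ by at least $2\pi\Lambda$. On the $j$th arc $|\Lambda e^{i\theta}-\nu(t_j)|\le(\pi+1)\Lambda/J$, and $4\rho_1(\pi+1)\Lambda/J<d/10$. Hence
\begin{equation}\label{gj}
|g_j(z)|\le\exp\big(-\tfrac9{10}d+\Re(z\nu(t_j))\big),\qquad|z|\le4\rho_1 .
\end{equation}

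Fix $j$, put $D=200d$, and define $\zeta$ by $\nu'(t_j)z=-i\rho_1\zeta$; note that $|\nu'|=1$. Let $n_\pm$ be the integers nearest to $t_j$ with $\pm(n_\pm-t_j)\ge2D/\rho_1$. Then $|n_\pm-t_j|\le3D/\rho_1=10^{-5}\Lambda$. So the intervals $[n_-,n_+]$ for different $j$ are disjoint and lie in $[N,2N]$. As $|\nu''|\le1/\Lambda$ there, for $n_-\le n\le n_+$
\[
4\rho_1\big|\nu(n)-\nu(t_j)-(n-t_j)\nu'(t_j)\big|\le2\cdot10^{-10}\rho_1\Lambda<d/10 .
\]
With \eqref{star} and \eqref{gj} this gives
\begin{equation}\label{loc}
|g_j/E_n|\le\exp\big(-d/2-(n-t_j)\rho_1\Im\zeta\big),\qquad|\zeta|\le4 .
\end{equation}

Introduce the entire function
\[
\chi(\zeta)=\sqrt{D/\pi}\int_{-1}^1e^{-D(\zeta-s)^2}\,ds .
\]
It satisfies $|\chi|\le e^{D(\Im\zeta)^2}$ everywhere. The Gaussian tail estimate gives $|\chi|\le e^{D(\Im\zeta)^2-D}$ for $\Re\zeta=\pm2$, and $|1-\chi|\le e^{-D/2}$ for $|\zeta|\le\frac14$. By \eqref{loc}, Proposition \ref{dress} applies to $h=g_j\chi$ with $\delta=e^{-d/2}$ and $\delta'=e^{-D}$. Apply it for each $j$, and put $\widetilde S_n=S_n$ for the remaining $n$.

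Now let $|z|\le2\rho$. By \eqref{star}, $|E_n|^{\pm1}\le e^{25d}$. By their integral representations, $g_j$ and $G_j=g_1+\dots+g_j$ are at most $e^{12d}$ in modulus. Consequently
\begin{align*}
M_j:=\Psi_{n_+}^{-1}\widetilde S_{n_+-1}\cdots\widetilde S_{n_-}\Psi_{n_-}
&=(I+O(e^{-175d}))\,L(g_j\chi)\,(I+O(e^{-175d}))\\
&=L(g_j)+O(e^{-88d}).
\end{align*}
Thus $L(G_j)^{-1}M_jL(G_{j-1})=I+O(e^{-64d})$, where $G_0=0$. Multiplying these $J$ relations gives $M_J\cdots M_1=L(g)+O(e^{-52d})$.
\end{proof}

\begin{proposition}\label{casc}
There is an absolute $c_*>0$ with the following property. For each $\eps\le\eps_0$ there are a constant $C$ and a finite set $\mathcal B$ of products of matrices from $\mathcal S$ such that, for $\ell=\infty$ and for all large $\ell=2m-1$, one can find $B\in\mathcal B$ and $\widetilde S_n\in\mathcal S$ satisfying:
\begin{enumerate}
\item[(a)] $\widetilde S_n-S_n$ is constant, of norm at most $\eps/20$;
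\item[(b)] $B(0)\mathbf e$ is a multiple of $U_1(0)+sV_1(0)$ for some $|s|\le\frac12$;
\item[(c)] for $n=m$ if $\ell<\infty$, and for infinitely many $n$ if $\ell=\infty$,
\[
\widetilde S_{n-1}\cdots\widetilde S_1B\,\mathbf e=k(z)\,(U_n+f(z)V_n),
\]
where $|k|\le C$ and $|f|\le e^{-c_*n}$ for $|z|\le\rho/e$.
\end{enumerate}
The same statement holds with $U$ and $V$ interchanged.
\end{proposition}

\begin{proof}
Take $d_0\ge d_*$ large, depending on $\eps$, so that the perturbations of Proposition \ref{stage} satisfy (a) for $d\ge d_0$. For $d=d_0,2d_0,4d_0,\dots$ we arrange that the vector in (c) at $n=N_d$ has the form $k(U_n+fV_n)$ with
\begin{equation}\label{ind}
\|f\|_\rho\le1-e^{-d},\qquad\|f\|_{\rho/e}\le e^{-d}.
\end{equation}

Consider pairs of polynomials $(X,Y)$ of degrees at most $p$ and $p-1$. Those for which the Euclidean algorithm has $p$ linear quotients form a nonempty Zariski open set, hence a dense set. Up to a constant factor, such a pair is $B\mathbf e$, where $B$ is a product of $p$ matrices from $\mathcal S$ with $c=1$. Approximate the first entry of $U_1$ by a Taylor polynomial and perturb the resulting pair. We obtain $B$ such that a constant multiple of $B\mathbf e$ is as close as we wish to $U_1$ on $|z|\le2\rho$. The functions $U_1$ are uniformly bounded on $|z|\le4\rho_1$, so by Montel's theorem finitely many $B$ serve for all $\ell$. Since $\Psi_1^{-1}=O(1)$, we get (b), and \eqref{ind} for $d_0$ if we put $\widetilde S_n=S_n$ for $n<N_{d_0}$.

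Suppose \eqref{ind} holds for $d$, and $2N_d\le\vartheta\ell$. Apply Proposition \ref{stage}, with $-g$ the part of the Taylor series of $f$ of degree less than $2d$. The norm $\|\cdot\|_\rho$ is submultiplicative and at most twice the maximum over $|z|\le2\rho$. So at $n=2N_d=N_{2d}$ the new functions are, in this norm,
\[
k\cdot(1+O(e^{-50d}))\qquad\text{and}\qquad f+g+O(e^{-50d}).
\]
The last error is at most $e^{-3d}$. Also $\|f+g\|_\rho\le1-e^{-d}$ and $\|f+g\|_{\rho/e}\le e^{-2d}(1-e^{-d})$. Hence \eqref{ind} holds for $2d$, and the factors $k$ stay bounded.

For $\ell=\infty$ we continue indefinitely. For finite $\ell$ we stop at the first $d$ with $2N_d>\vartheta\ell$. Then $N_d\le\vartheta\ell\le m$, and we leave the later $S_n$ unchanged. In both cases (c) holds with $c_*=\vartheta/(2N_1)$.

Interchanging the columns of $\Psi_n$ replaces $E_n$ by $1/E_n$ and $\nu$ by $-\nu$. This affects none of the arguments.
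\end{proof}

\setcounter{theorem}{2}
\begin{theorem}
Each of the following occurs for some bounded complex Jacobi matrix $A$ with $\inf|a_n|>0$.
\begin{enumerate}
\item[(i)] Every point of an open disc is an eigenvalue of $A$.
\item[(ii)] There are a disc $\Delta\subset\Omega(A)$ and increasing indices $n_k\asymp2^k$ such that $|\phi-\pi_{n_k}|\ge1$ throughout $\Delta$ for every $k\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a small $\eps\le\min(\eps_0,\rho,c_*/100)$, and let $|z|\le\eps/20$. If $\eps$ is small enough, \eqref{phase} gives
\begin{equation}\label{UV}
|U_n|\le Ce^{\eps n},\qquad|V_n|\le C .
\end{equation}
The matrices $\widetilde S_n$ and $\widetilde S_n^T$ are within $\eps/10$ of $\left(\begin{smallmatrix}\eps&1\\1&0\end{smallmatrix}\right)$. This matrix has the eigenvalues $\mu$ and $-1/\mu$, with the orthogonal eigenvectors $U_1(0)$ and $V_1(0)$. Let $Y^\pm$ be the coordinates of $Y\in\mathbb C^2$ in the normalized eigenbasis, and let $\mathcal C=\{Y:|Y^-|\le|Y^+|\}$. We have
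\[
\mu-\sqrt2\,\eps/10\ge1+\eps/3,\qquad1/\mu+\sqrt2\,\eps/10\le1-\eps/4 .
\]
So each $\widetilde S_n$ or $\widetilde S_n^T$ maps $\mathcal C$ into itself, multiplying $|Y^+|$ by at least $1+\eps/3$. For $Y\notin\mathcal C$ it multiplies $|Y^-|$ by at most $1-\eps/4$. Its norm is at most $e^\eps$.

(i) Use Proposition \ref{casc} with $\ell=\infty$ and with $U,V$ interchanged. Let $A$ be associated with the factors of $B$ followed by $\widetilde S_1,\widetilde S_2,\dots$. By (c) and \eqref{UV}, the nonzero vectors $\widetilde S_{n-1}\cdots\widetilde S_1B\mathbf e$ are bounded along a subsequence. They therefore never enter $\mathcal C$, and so they decay geometrically. By \eqref{dict}, $(q_n(z))\in\ell^2$ for all $|z|\le\eps/20$.

(ii) For $\ell=2m-1$ let $W_m=\widetilde S_{m-1}\cdots\widetilde S_1B$ be given by Proposition \ref{casc}, and let $W_m'$ be its counterpart with $U,V$ interchanged. The block
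\[
\Theta_m=\begin{pmatrix}z&1\\1&0\end{pmatrix}(W_m')^TW_m
\]
is a product of matrices from $\mathcal S$, whose number differs from $2m$ by a bounded amount. Its $(2,1)$ entry is
\[
(W_m'\mathbf e)^TW_m\mathbf e=\tilde kk\,(V_m+\tilde fU_m)^T(U_m+fV_m).
\]
From $V_m^TU_m=0$, (c) and \eqref{UV} we get, for large $m$,
\begin{equation}\label{block}
\|\Theta_m\|\le e^{3\eps m},\qquad|(\Theta_m)_{21}|\le e^{-90\eps m}.
\end{equation}
Put $m_k=2^km_0$, with $m_0$ large. Let $A$ be associated with the factors of $\Theta_{m_1},\Theta_{m_2},\dots$, and define $n_k$ by
\[
\Pi_k:=\Theta_{m_k}\cdots\Theta_{m_1}=T_{n_k+1},\qquad\Pi_0=I .
\]
Then $n_k\asymp2^k$ and $\|\Pi_k\|\le e^{6\eps m_k}$. As $m_0$ varies, the number $c_0/w_0$ in \eqref{dict} takes only finitely many values.

\emph{The approximants $\pi_{n_k}$ are large.} Let $\xi_k$ be the second row of $\Pi_k$. Since $|\det\Pi_k|=1$, we have $|\xi_k|\ge1/\|\Pi_k\|$ and $|\det(\xi_{k-1},\xi_k)|=|(\Theta_{m_k})_{21}|$. So the chordal distance between the directions of these rows is
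\[
\frac{|\det(\xi_{k-1},\xi_k)|}{|\xi_{k-1}|\,|\xi_k|}\le e^{-78\eps m_k}.
\]
The sum over $k\ge1$ tends to $0$ as $m_0\to\infty$. Now $\xi_0=(0,1)$, and $\xi_k$ is proportional to $(Q_{n_k},(c_0/w_0)P_{n_k})$. Hence
\begin{equation}\label{large}
\inf\{|\pi_{n_k}(z)|:\ k\ge1,\ |z|\le\eps/20\}\to\infty\qquad(m_0\to\infty).
\end{equation}

\emph{Growth of solutions at $z=0$.} By (b), $B(0)\mathbf e$ is interior to $\mathcal C$ for each of the finitely many $B$ occurring in the $W_m$. So there is $s_*\in(0,1)$, independent of $m$, with $B(0)(1,s)^T\in\mathcal C$ for $|s|\le s_*$. Such a vector expands under each of the $2m-2$ middle factors of $\Theta=\Theta_m(0)$. The other factors are bounded in number and come from a finite set. Thus
\[
|\Theta(1,s)^T|\ge C^{-1}(1+\eps/3)^{2m}.
\]
Taking $s=0$ and using \eqref{block}, we get $|\Theta_{11}|\ge1$ for large $m$. Then $|\det\Theta|=1$ and \eqref{block} give $|\Theta_{22}|\le2$. The second entry of $\Theta(1,s)^T$ is therefore at most $3$ in modulus, and for large $m$ this vector is a multiple of some $(1,s')^T$ with $|s'|\le s_*$.

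The argument now repeats in every block. Each junction of two blocks costs a fixed factor, which the long middle parts absorb when $m_0$ is large. So for $|s|\le s_*$ the vectors $Y_n=T_n(0)(1,s)^T$ satisfy
\begin{equation}\label{grow}
|Y_{n'}|\ge C^{-1}(1+\eps/4)^{n'-n}|Y_n|,\qquad n'\ge n .
\end{equation}

\emph{The origin is in $\Omega(A)$.} This is an instance of the criterion of \cite{B00}; we derive it from Theorem 1. Take $s=0$, and choose $\sigma_n$ so that $T_n(0)(\sigma_n,1)^T$ is orthogonal to $Y_n$. This vector has length $1/|Y_n|$. Applying the next factor and projecting on $Y_{n+1}$ gives $|\sigma_{n+1}-\sigma_n|\,|Y_{n+1}|\le C/|Y_n|$. By \eqref{grow}, $\sigma_n$ has a limit $\sigma$ with $|\sigma-\sigma_n|\le C|Y_n|^{-2}$. Hence $|T_n(0)(\sigma,1)^T|\le C/|Y_n|$. By \eqref{dict}, with $\kappa=-\sigma w_0/c_0$ we have
\[
|r_n|\le C/|Y_n|,\qquad|q_n|\le C|Y_n| .
\]
Now \eqref{grow} gives $M<\infty$, and $0\in\Omega(A)$.

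\emph{Conclusion.} The solution starting from $(\sigma,1)^T$ decays, so \eqref{grow} forces $|\sigma|<1/s_*$. Thus $\phi(0)=-\sigma w_0/c_0$ is bounded independently of $m_0$. By \eqref{large} we can fix $m_0$ so that $|\pi_{n_k}|\ge|\phi(0)|+2$ for all $k$ and $|z|\le\eps/20$. Any sufficiently small disc $\Delta$ centred at $0$ has the required property.
\end{proof}

\begin{remark}
At the end of \cite{AKV} it is asked whether geometric convergence of the whole sequence $\pi_n(\lambda)$ implies $\lambda\in\Omega(A)$. It does not, as an elementary selfadjoint example shows; we claim no novelty for it. Let $s_n=1$ if $2^k\le n<2^k+k$ for some $k$, and $s_n=2$ otherwise. Take $\alpha_{n+1}=\gamma_n=a_n=1$, $\beta_0=-s_0$ and $\beta_n=-s_n-1/s_{n-1}$. At $\lambda=0$ we have $q_n=s_0\cdots s_{n-1}=2^{n-o(n)}$ and $\pi_{n+1}-\pi_n=1/(q_nq_{n+1})$. Yet $\beta_n=-2$ on arbitrarily long intervals, so $0$ is in the spectrum. Since $r_k=q_k(\kappa-\pi_k)$, Theorem 1 states exactly which kind of convergence does characterize $\Omega(A)$.
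\end{remark}

Two questions remain. Can the factor $\omega(N)$ be removed from Theorem 2? And can the phenomena of Theorem 3 occur when $a_n=1$ for all $n$?

\end{document}
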